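# Spatial coagulation after gelation: the random limit and the exact delay of induced gelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles jump between finitely many sites and merge at a rate proportional to the product of their masses. For two sites, Siegmund-Schultze and Wagner proved a law of large numbers up to the gelation time. They conjectured a random limit afterwards, and a delay of order $1/\log N$ for the gelation induced at the second site. We prove both conjectures. Convergence holds on every finite network and every bounded time interval, at rate $N^{-1/2+o(1)}$ up to the initial error. For two sites with jump rate $\kappa$, the induced gel has mass $\exp(-1/(\kappa s)+O(\log(1/s)))$ at time $s$ after gelation. For $1/2<\beta<1$, the largest particle at the second site reaches mass $N^\beta$ with a delay asymptotic to $1/(\kappa(1-\beta)\log N)$.

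## 1. Introduction

### The model

Let $S$ be a finite set of sites, with jump rates $q_{ij}\ge0$ and $q_{ii}=0$. Put
$$q_i=\sum_jq_{ij},\qquad \bar q=\sum_iq_i,\qquad (Av)_i=\sum_jq_{ji}v_j-q_iv_i .$$
Particles have positive integer masses with total $N$. Each particle jumps from $i$ to $j$ at rate $q_{ij}$. Each pair of particles of masses $m,m'$ at the same site merges at rate $mm'/N$.

Let $\zeta^N_{m,i}(t)$ be the fraction of the total mass held by particles of mass $m$ at site $i$, and let $M_i^N=\sum_m\zeta^N_{m,i}$. Let $L_i$ be the largest mass at $i$ (zero if the site is empty), and let $G_i=L_i/N$.

The *two-site model* has $S=\{0,1\}$ and $q_{01}=q_{10}=\kappa>0$. It starts from monomers, in asymptotic proportions $1/(1+\lambda)$ and $\lambda/(1+\lambda)$. This is the model of [SW] in rescaled time.

### Previous results

For the two-site model, [SW, Theorems 1–4] prove convergence to a Smoluchowski system up to the time $t_{\rm gel}$ at which its second moments blow up. They also find the blow-up rates. Section 4 of [SW] predicts, from heuristics and simulation, that:

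- giant particles appear at both sites at $t_{\rm gel}$;
- the limit after $t_{\rm gel}$ is a piecewise deterministic Markov process;
- for finite $N$, the induced gelation is delayed by a time of order $1/\log N$.

Wagner [W] studied the post-gelation regime on finite grids when the jump rates vanish for large masses. There the gel is immobile, and the result characterizes weak accumulation points.

For one site, the post-gelation theory is well understood [N, FL, NZ]. Laws of large numbers past gelation are also known for bilinear and eventually conservative cluster kernels [HP, AIM]. Those limits are deterministic, and the action of the gel is determined by conserved quantities. Here the relevant quantities $M_i^N$ are not conserved. In the spatial models of [AKLP, KM], particles change location only when they merge.

To my knowledge, none of the three predictions has been proved before.

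### New results

A *state* is a nonnegative family $(\zeta_{m,i},g_i)_{m\ge1,i\in S}$ such that the numbers $M_i=g_i+\sum_m\zeta_{m,i}$ sum to $1$. The number $g_i$ is the gel mass at $i$. Write $\sigma_i=\sum_m m\zeta_{m,i}$. Consider the system
$$\dot\zeta_{m,i}=\frac m2\sum_{k+l=m}\zeta_{k,i}\zeta_{l,i}-mM_i\zeta_{m,i}+(A\zeta_m)_i,\qquad \dot M=A(M-g).\tag{1}$$
A *solution* is a state-valued path for which all $\zeta_{m,i}$ and $M_i$ are absolutely continuous and (1) holds almost everywhere.

Take independent Poisson processes $\Pi_{ij}$ of rates $q_{ij}$, and call their points *rings*. The *limit process* follows (1) between rings. At a ring of $\Pi_{ij}$, the pair $(g_i,g_j)$ becomes $(0,g_i+g_j)$ and $\zeta$ is unchanged. Our hypothesis on the initial state is
$$g(0)=0,\qquad \sigma_i(0)<\infty\quad\text{for all }i.\tag{H}$$

**Theorem 1 (the limit).** From every state, (1) has a unique global solution, so the limit process is well defined. Under (H),
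$$\sum_{m\ge K}\zeta_{m,i}(t)\le C_TK^{-1/2}\qquad(t\le T),$$
and on every interval $[s,t]$ without rings, $g_i$ is continuous and $g_i(t)-g_i(s)=\int_s^tg_i\sigma_i$, with $0\cdot\infty=0$.

This is the dynamics proposed in [SW, (12)–(13)]. The equation $\dot g_i=g_i\sigma_i$ does not specify when a gel is born. The mass balance in (1) does.

We couple the particle system to the limit as follows. At each nonempty site, choose one largest particle by a fixed rule and call it the *leader*. The leader at $i$ jumps to $j$ at the rings of $\Pi_{ij}$. The other particles, called *ordinary*, use independent clocks. This does not change the law of the system. We write "whp" for "with probability tending to one as $N\to\infty$".

**Theorem 2 (convergence for all times).** Assume (H), and take deterministic initial configurations with $d_N:=\sum_{m,i}|\zeta^N_{m,i}(0)-\zeta_{m,i}(0)|\to0$. For all $T,\varepsilon>0$ and all $m,i$, whp
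$$\sup_{t\le T}\Big(|\zeta^N_{m,i}-\zeta_{m,i}|+|M^N_i-M_i|\Big)+\int_0^T|G_i-g_i|\,dt\le\big(N^{-1/2}+d_N\big)^{1-\varepsilon}.$$
For each fixed $t>0$, in probability, $G_i(t)-g_i(t)\to0$ and the second largest mass at $i$ is $o(N)$.

Theorem 1 of [SW] is the two-site case with $T<t_{\rm gel}$, without a rate.

**Theorem 3 (induced gelation).** Let $(\zeta,g)$ solve (1), with (H).

(a) If $(q_{ij})$ is irreducible, there is $t_*\in(0,\infty)$ such that, for every site $i$, $g_i(t)>0$ exactly when $t>t_*$.

(b) In the two-site model with $0\le\lambda<1$, we have $t_*=t_{\rm gel}$. As $s\downarrow0$,
$$g_0(t_*+s)\asymp s,\qquad \log g_1(t_*+s)=-\frac1{\kappa s}+O\Big(\log\frac1s\Big).$$

Rings before $t_*$ have no effect on the limit process. It therefore equals this solution until the first ring after $t_*$, when a positive mass jumps. In particular, the limit is random when $|S|\ge2$.

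**Theorem 4 (the delay).** Consider the two-site model with $0\le\lambda<1$ and $d_N=O(N^{-1/2})$. For every $\theta>0$, in probability,
$$\frac{\log L_1(t_*+\theta/\log N)}{\log N}\to\max\Big\{\frac12,\,1-\frac1{\kappa\theta}\Big\}.$$
For $\frac12<\beta<1$, let $T_i=\inf\{t:L_i(t)\ge N^\beta\}$. Then, in probability,
$$(T_0-t_*)\log N\to0,\qquad (T_1-t_*)\log N\to\frac1{\kappa(1-\beta)}.$$

For the threshold exponent $\beta=2/3$ used in the simulation of [SW], the delay is thus asymptotic to $3/(\kappa\log N)$.

### Method

A Laplace transform turns (1) into coupled Burgers equations, whose characteristics satisfy second-order equations. This use of characteristics is classical for one site; see [NZ].

The force in these equations is not Lipschitz. We show that its Lipschitz constant above scale $\delta$ has time integral $O(\log(1/\delta))$, both in the limit and, for $\delta=N^{-1/2}$, in the particle system. We then weight positions against velocities in Gronwall's inequality, a device from Vlasov–Poisson mean-field limits [LP]. The loss is only a factor $\exp(O(\sqrt{\log(1/\delta)}))$.

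Constants $c,C>0$ may change from line to line. They may depend on the network, the time horizon $T$ and the limiting initial state, but not on $N$. In Lemmas 6, 7, 9 and Proposition 10 they do not depend on the initial state.

## 2. Existence and a logarithmic estimate

**Lemma 5.** From every state, (1) has a global solution.

*Proof.* Fix $K$. Keep the equations for $M$ and for $\zeta_m$ with $m\le K$, and define $g=M-\sum_{m\le K}\zeta_m$. This is a finite polynomial system.

The equation for $\zeta_m$ is linear in $\zeta_m$, with nonnegative off-diagonal coefficients. Induction on $m$ therefore gives $\zeta_m\ge0$. At each site,
$$\dot g_i=M_i\sum_{k\le K}k\zeta_{k,i}-\sum_{k+l\le K}k\zeta_{k,i}\zeta_{l,i}\ge g_i\sum_{k\le K}k\zeta_{k,i},$$
so $g\ge0$. Since $\sum_iM_i=1$, the solution is bounded and global.

We bound the tails by a standard gelation estimate (compare [J]). For $B\le K$, put $F=\sum_i\sum_{m\le K}\zeta_{m,i}/(m\vee B)\in[0,1/B]$. Using $M_i\ge\sum_{l\le K}\zeta_{l,i}$,
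$$\dot F\le-\sum_i\sum_{k,l\le K}k\zeta_{k,i}\zeta_{l,i}\Big(\frac1{k\vee B}-\frac1{(k+l)\vee B}\Big)\le-\frac12\sum_i\Big(\sum_{B\le m\le K}\zeta_{m,i}\Big)^2.$$
The last step keeps only $k,l\ge B$ and symmetrizes $l/(k+l)$. Hence $\int_0^T\sum_{B\le m\le K}\zeta_{m,i}\,dt\le\sqrt{2T/B}$.

Each coordinate is Lipschitz uniformly in $K$, so along a subsequence all $\zeta_{m,i}$ and $M_i$ converge locally uniformly. The tail bound gives convergence of $\sum_{m\le K}\zeta_m$ in $L^1[0,T]$. The limit is state-valued by Fatou's lemma, and it solves (1). ∎

For any solution and $x>0$, define
$$\psi_i(t,x)=\sum_m\zeta_{m,i}(t)(1-e^{-mx}),\qquad \phi_i=g_i+\psi_i,\qquad p_i=\partial_x\phi_i,\qquad r_i=-\partial_xp_i.$$
Then $r_i\ge0$, $p_i\le\sigma_i$, $\phi_i(t,0+)=g_i(t)$, and
$$0\le xp_i\le\psi_i\le\phi_i\le1.$$
Since $|\dot\zeta_{m,i}|\le Cm$, we may differentiate $\phi_i=M_i-\sum_m\zeta_{m,i}e^{-mx}$ term by term. This gives
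$$\partial_t\phi_i=\phi_ip_i+(A\psi)_i.\tag{2}$$
In particular $\partial_t\phi_i\ge-q_i\psi_i$. Integrating and letting $x\downarrow0$ shows that $g_i$ is nondecreasing.

A *characteristic at site $i$* is a solution of $\dot X=-\phi_i(t,X)$, followed while $X>0$. By (2), its speed $V=\phi_i(t,X)$ satisfies
$$\dot V=(A\psi)_i(t,X)\ge-q_iV.\tag{3}$$

**Lemma 6.** Every solution satisfies $\int_0^T\psi_i(t,x)\,dt\le x(\log(1/x)+C)$ for $0<x\le1$.

*Proof.* By (2) and $xp_i\le\phi_i$,
$$\partial_t\log(\phi_i+x)\ge\frac{\phi_ip_i}{\phi_i+x}-q_i\ge p_i-1-q_i.$$
Thus $\int_0^Tp_i(t,x)\,dt\le\log(2/x)+(1+q_i)T$. Integrate this bound over $(0,x)$. ∎

## 3. Stability

Fix $T$, and let $\tau_1<\dots<\tau_n$ be the rings in $(0,T]$. If $\tau_k$ belongs to $\Pi_{ij}$, let $J_kv$ be the vector with entry $-v_i$ at $i$, entry $v_i$ at $j$, and zeros elsewhere. Put
$$\nu=dt+\sum_k\delta_{\tau_k}\quad\text{on }[0,T].$$
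From now on all paths are taken **left-continuous**, so the value at a ring is the value just before the jump. For nonnegative predictable $Y$, compensation gives
$$\mathbb E\int Y\,d\nu=(1+\bar q)\,\mathbb E\int_0^TY\,dt.\tag{4}$$

The next definition and lemma are deterministic.

**Definition.** Let $0<\delta\le1$, and let $P\ge1$ and $b\ge0$ be bounded measurable functions on $[0,T]$. Measurable functions $f_i:[0,T]\times[\delta,\infty)\to[0,1]$ and $\gamma_i:[0,T]\to[0,1]$ form a *$\delta$-solution with bounds $(P,b)$* if the following hold.

(i) For $\delta\le x\le y$,
$$0\le f_i(t,y)-f_i(t,x)\le P(t)(y-x),\qquad |f_i(t,\delta)-\gamma_i(t)|\le P(t)\delta.$$

(ii) A *label* is a pair $(i,z)$ with $i\in S$ and $z\in\{\delta,2\delta,\dots,\lceil (T+1)/\delta\rceil\delta\}$. For each label, let $X$ solve $\dot X=-f_i(t,X)$, $X_0=z$, stopped on reaching $\delta$. Put $V_t=f_i(t,X_t)$. While $X_t>\delta$,
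$$V_t=V_0+\int_0^t\big(A[f(s,X_s)-\gamma(s)]\big)_i\,ds+\sum_{\tau_k<t}(J_k\gamma(\tau_k))_i+\Delta_t,\tag{5}$$
with $|\Delta_t|\le b(t)$.

**Lemma 7.** Let $(f,\gamma)$ and $(\tilde f,\tilde\gamma)$ be $\delta$-solutions with the same rings and the same bounds. Put
$$d=\sup_{i,x}|f_i(0,x)-\tilde f_i(0,x)|,\qquad \Lambda=\Big(1+\int P\,d\nu\Big)^{1/2},$$
$$D(t)=\max_i\Big(|\gamma_i-\tilde\gamma_i|(t)+\sup_{\delta\le x\le T+1-t}|f_i-\tilde f_i|(t,x)\Big).$$
Then
$$\int D\,d\nu\le\Big(\delta+d+\int b\,d\nu\Big)e^{C(1+n)\Lambda}.$$

When two $\delta$-solutions have different bounds, we apply the lemma with the sums of the bounds.

*Proof.* Call a label *active* at time $t$ if $X_t>\delta$, $\tilde X_t>\delta$ and $X_t\le T+1-t$. Speeds lie in $[0,1]$, so an active label was active at all earlier times. Let $\eta(t)$ be the maximum of $|V_t-\tilde V_t|$ over active labels, or $0$ if there are none. Put
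$$\xi(t)=\delta+\int_0^t\eta(s)\,ds.$$
A label that is active on $[0,t)$ satisfies $|X_t-\tilde X_t|\le\xi(t)-\delta$.

*Step 1.* We claim that
$$D\le2\eta+16P\xi.\tag{6}$$
Since $D\le2$, we may assume $3\xi(t)\le1$. Fix $i$ and $x\in[\delta,T+1-t]$, and put $x'=\max(x,3\xi(t))$.

The curves $X$ at site $i$ keep their order. The gaps between consecutive curves do not increase, because $f_i$ is nondecreasing in $x$. At time $t$ the lowest curve is at $\delta$ and the highest is at least $T+1-t$. So some label has $X_t\in[x'-\delta,x']$, and in particular $X_t\ge2\xi(t)$.

This label is active. Otherwise $\tilde X$ first reached $\delta$ at some time $s\le t$, and then $X_t\le X_s\le\xi(s)\le\xi(t)$, a contradiction.

We have $|x-X_t|\le3\xi$ and $|x-\tilde X_t|\le4\xi$. By (i), $|f_i-\tilde f_i|(t,x)\le\eta+7P\xi$. Taking $x=\delta$ gives $|\gamma_i-\tilde\gamma_i|\le\eta+9P\xi$. This proves (6).

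*Step 2.* For a label active at $s$ and any site $j$,
$$|f_j(s,X_s)-\tilde f_j(s,\tilde X_s)|\le D(s)+P(s)\xi(s).$$
Subtracting the two versions of (5) and using (6) gives
$$\eta(t)\le d+2b(t)+H(t),\qquad H(t):=C\int_{[0,t)}(\eta+P\xi)\,d\nu.$$
Put $Z=H+\Lambda\xi$ and $B=\delta+d+\int b\,d\nu$. Then $\eta\le d+2b+Z$ and $\xi\le Z/\Lambda$, so
$$Z(t)\le C(1+n)\Lambda B+C\int_{[0,t)}\Big(\Lambda+\frac P\Lambda\Big)Z\,d\nu.$$
Also $\int(\Lambda+P/\Lambda)\,d\nu\le(T+n+1)\Lambda$. Gronwall's inequality for measures [EK, Appendix, Theorem 5.1] therefore gives $\sup Z\le Be^{C(1+n)\Lambda}$.

Finally, (6) gives $D\le2d+4b+16PZ$. Integrate against $\nu$ and enlarge $C$. ∎

By (3) and $p_i(t,\delta)\le\psi_i(t,\delta)/\delta$, the pair $(\phi,g)$ of a limit process is a $\delta$-solution with
$$b=0,\qquad P(t)=1+\delta^{-1}\sum_i\psi_i(t,\delta).$$
Applying Lemma 6 between consecutive rings gives
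$$\int_0^TP\,dt\le C(1+n)\log(e/\delta).\tag{7}$$

### Proof of Theorem 1

Take two solutions of (1) with the same initial state, and apply Lemma 7 without rings. By (7),
$$\int_0^T|g_i-\tilde g_i|\,dt\le\delta\, e^{C\sqrt{\log(e/\delta)}}\to0\qquad(\delta\downarrow0).$$
So $g=\tilde g$ almost everywhere. Then (1) gives $M=\tilde M$, and $\zeta_m=\tilde\zeta_m$ by induction on $m$.

By uniqueness, the whole sequence of truncations in Lemma 5 converges. The solution is therefore measurable in the initial state, and the limit process is well defined and adapted. For later use, (4) and (7) give
$$\mathbb E\int P\,d\nu\le C\log(e/\delta).\tag{8}$$

The remaining assertions follow from the next lemma.

**Lemma 8.** Under (H), for any sequence of rings and all $t\le T$, $x>0$,
$$r_i\ge c\,p_i^3,\qquad \psi_i\le C\sqrt x.$$

*Proof.* Rings do not change $p$ or $r$. Differentiating (2) in $x$ shows that, along a characteristic at $i$,
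$$\dot p_i=p_i^2+(Ap)_i,\qquad \dot r_i=3p_ir_i+(Ar)_i.$$
Let $a(t)=e^{-2\bar qt}/\max_j\sigma_j(0)$ and $w_i=r_i-ap_i^3$. Cauchy–Schwarz gives $p_i^2\le r_i$, so $w\ge0$ at time $0$. Along the characteristic,
$$\dot w_i=3p_iw_i+(Aw)_i+a\Big[\sum_jq_{ji}(p_j^3-3p_i^2p_j)+2(q_i+\bar q)p_i^3\Big].$$
The bracket is nonnegative, because $p_j^3+2p_i^3\ge3p_i^2p_j$.

Fix $x_0>0$. Backward characteristics stay in $\{x\ge x_0\}$, where $p$ and $w$ are bounded. Let $\omega(t)$ be the supremum of the negative part of $w_i(t,x)$ over $i$ and $x\ge x_0$. Variation of constants gives $\omega(t)\le C_{x_0}\int_0^t\omega$, so $\omega=0$.

Thus $r_i\ge a(T)p_i^3$. Unless $p_i(t,\cdot)$ vanishes identically, this says $\partial_x(p_i^{-2})\ge2a(T)$. Hence $p_i\le Cx^{-1/2}$, and $\psi_i\le C\sqrt x$. ∎

Taking $x=1/K$ gives the tail bound in Theorem 1. Hence $\sum_m\zeta_{m,i}$ is continuous, and so is $g_i$ between rings.

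Suppose $[s,t]$ has no rings and $g_i(s)>0$. Divide (2) by $\phi_i$, integrate, and let $x\downarrow0$. This gives $\log g_i(t)-\log g_i(s)=\int_s^t\sigma_i$, and hence the growth equation. If $g_i(s)=0<g_i(t)$, let the starting time decrease to the last zero of $g_i$. ∎

## 4. The particle system

Put $\delta=N^{-1/2}$ and $\ell=\log N$. With sums over the particles at $i$, whose masses are denoted by $m$, define
$$f_i(t,x)=\frac1N\sum_{\text{all}}m(1-e^{-xm}),\qquad \chi_i(t)=\frac1N\sum_{\text{ordinary}}m^2,\qquad P=1+\sum_i\chi_i.$$

**Lemma 9.** $\mathbb E\int P\,d\nu\le C\ell$.

*Proof.* The process $\log(L_i\vee1)$ takes values in $[0,\ell]$. It decreases only when the leader leaves, which happens at rate at most $q_i$.

An ordinary particle of mass $m\le L_i$ merges with the leader at rate $mL_i/N$. This raises the process by $\log(1+m/L_i)\ge m/(2L_i)$. Dynkin's formula gives
$$\ell\ge\tfrac12\,\mathbb E\int_0^T\chi_i\,dt-q_iT\ell.$$
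Now use (4). ∎

**Proposition 10.** There is a random function $b$, with $\mathbb E\int b\,d\nu\le C\delta\ell^6$, such that whp $(f,G)$ is a $\delta$-solution with bounds $(P,b)$.

*Proof.* *Step 1: regularity.* Treat the leader and the ordinary particles separately, and use $N\delta^2=1$. For $x\ge\delta$ we get
$$\partial_xf_i\le P,\qquad G_ie^{-xL_i}\le\delta,\qquad r_i^N(x):=\frac1N\sum_{\text{all}}m^3e^{-xm}\le\frac{2P}x.\tag{9}$$
The ordinary particles contribute
$$\hat f_i=f_i-G_i+G_ie^{-xL_i}\in[0,x\chi_i]$$
to $f_i$. This proves (i). It also shows that $f_i-G_i\ge-\delta$.

*Step 2: the error in (5).* Fix a label $(i,z)$. Its curve $X$ is continuous and adapted, and we work until it reaches $\delta$. Between events, $\dot V=-f_i\partial_xf_i$. There are three kinds of events. In each formula below, $x=X_t$.

- A merger of masses $m,m'$ at $i$ changes $V$ by
$$\frac1N\big[me^{-xm}(1-e^{-xm'})+m'e^{-xm'}(1-e^{-xm})\big]\in[0,\delta].$$
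The total drift from mergers is $f_i\partial_xf_i-N^{-2}\sum_{\text{all}}m^3e^{-xm}(1-e^{-xm})$. The first term cancels the motion between events. The second is at most $2\delta P$ in absolute value, by (9). The quadratic variation rate is at most $2r_i^Nf_i/N\le4\delta^2PV/X$.

- An ordinary jump into or out of $i$ changes $V$ by $\pm(m/N-me^{-xm}/N)$. The total drift is $(A\hat f)_i=(A(f-G))_i+O(\delta)$. Each of the two parts has quadratic variation rate at most $C\delta^2P$, and the second part has size at most $\delta$.

- The ring $\tau_k$ changes $V$ by $(J_kG)_i$, up to an error of at most $\delta$.

Let $W_i^0$ be the compensated sum, on all of $[0,T]$, of the parts $\pm m/N$. It does not depend on $z$. Let $W$ be the compensated sum of the merger increments and of the parts $\mp me^{-xm}/N$, stopped when $X$ reaches $\delta$. Then $W$ has jumps of size at most $\delta$, and while $X_t>\delta$,
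$$|\Delta_t|\le C\delta\Big(n+\int_0^TP\,ds\Big)+|W_i^0(t)|+|W_t|,\qquad \langle W\rangle_t\le C\delta^2\int_0^tP\Big(1+\frac{V_s}{X_s}\Big)ds.\tag{10}$$

*Step 3: a good event.* Define
$$R(t)=\int_0^t\frac{P(s)}{t-s+\delta}\,ds.$$
By Fubini's theorem, (4) and Lemma 9, $\mathbb E\int R\,d\nu\le C\ell^2$. By Doob's inequality and Lemma 9, $\mathbb E\sup_t|W_i^0|^2\le C\delta^2\ell$. So whp
$$n\le\ell,\qquad \int_0^TP\,ds\le\ell^2,\qquad \sum_kR(\tau_k)\le\ell^3,\qquad \sup_{i,t}|W_i^0(t)|\le\delta\ell.\tag{11}$$

We use the martingale Bernstein inequality [vdG, Lemma 2.1]. For a square integrable martingale started at $0$, with jumps bounded by $\delta$, it states that
$$\mathbb P\big(\exists t:|W_t|\ge a,\ \langle W\rangle_t\le v\big)\le2\exp\Big(-\frac{a^2}{2(v+a\delta)}\Big).$$
Take $v=2^k\delta^2$ and $a=\ell^2\sqrt{v/2}$, for $k\ge1$. Each probability is at most $2e^{-c\ell^2}$. Since $P\le N+1$ and $V/X\le1/\delta$, only $O(\ell)$ values of $k$ are needed. There are $O(\sqrt N)$ labels. Hence whp, for all labels and all $t\le T$,
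$$|W_t|\le\ell^2\big(\delta^2+\langle W\rangle_t\big)^{1/2}.\tag{12}$$

*Step 4: closing the estimate.* Assume (11) and (12). Fix a label and a time $t$ with $X_t>\delta$. Put
$$Y=1+\delta^{-1}\sup_{u\le t}|\Delta_u|.$$
For a time $s<t$ that is not a ring, let $s^+$ be the minimum of $t$ and the next ring.

By (5) and Step 1, $V-\Delta$ is absolutely continuous on $[s,s^+]$, with derivative at least
$$-q_iV-\bar q\delta\ge-q_i(V-\Delta)-C\delta Y.$$
Hence $V_u\ge e^{-q_iT}V_s-C\delta Y$ for $u\in[s,s^+]$. It follows that
$$X_s\ge\int_s^{s^+}V_u\,du\ge(s^+-s)\big(e^{-q_iT}V_s-C\delta Y\big).$$
Since $X_s\ge\delta$, this gives $V_s/X_s\le C/(s^+-s)+CY$. We also have $V_s/X_s\le1/\delta$. Together,
$$\frac{V_s}{X_s}\le\frac C{s^+-s+\delta}+CY.$$
Insert this into (10), split the integral at the rings, and use (11):
$$\langle W\rangle_t\le C\delta^2\big(\ell^2Y+\ell^3+R(t)\big).$$

The process $\langle W\rangle$ is nondecreasing, so (10)–(12) give
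$$Y\le C\ell^2\big(\ell^2Y+\ell^3+R(t)\big)^{1/2}.$$
Therefore $Y\le C(\ell^6+R(t))$. So (ii) holds with $b=C\delta(\ell^6+R)$. ∎

Apply Lemma 7 to $(f,G)$ and to a limit process $(\phi,g)$ with $g(0)=0$. We have $d\le d_N$. The law of $n$ does not depend on $N$, and $\Lambda/\sqrt\ell$ is tight by (8) and Lemma 9. Hence, for every $\varepsilon>0$, whp
$$\int D\,d\nu\le(N^{-1/2}+d_N)N^\varepsilon.\tag{13}$$
All bounds used here are uniform in the initial states, so these may depend on $N$.

### Proof of Theorem 2

Put $\alpha=N^{-1/2}+d_N$. Let $(\zeta',g')$ be the limit process started from $(\zeta^N(0),0)$, with the same rings.

Compare the particle system with $(\zeta',g')$ by (13), where the initial error is now zero. Compare $(\zeta',g')$ with $(\zeta,g)$ by Lemma 7 and (8), using $\alpha$ in place of $\delta$. Together these give, for every $\varepsilon>0$, whp
$$\int\max_i|G_i-g_i|\,d\nu\le\alpha^{1-\varepsilon}.\tag{14}$$

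The mass balance of the particle system is
$$M^N(t)=M^N(0)+\int_0^tA(M^N-G)\,ds+\sum_{\tau_k<t}J_kG(\tau_k)+W^0(t).$$
The pair $(M,g)$ satisfies the same equation without $W^0$. By (11), (14) and Gronwall's inequality, $\sup_t|M^N-M|\le C\alpha^{1-\varepsilon}$ whp.

Fix $m$. The drift of $\zeta^N_{m,i}$ is the right side of (1) evaluated at $(\zeta^N,M^N)$, plus $O(m^2/N)$. Its jumps are at most $2m/N$, and the total event rate is at most $CN$. So the supremum of its martingale part is $O(N^{-1/2})$ in probability. Gronwall's inequality for the masses $1,\dots,m$ gives $\sup_t|\zeta^N_{m,i}-\zeta_{m,i}|\le C_m\alpha^{1-\varepsilon}$ whp. Since $\varepsilon$ is arbitrary and $\alpha\to0$, the first assertion follows.

Both $G_i$ and $g_i$ are nondecreasing between rings. So if $[t-h,t+h]\subset[0,T]$ contains no ring, then
$$g_i(t-h)-\frac1h\int_0^T|G_i-g_i|\le G_i(t)\le g_i(t+h)+\frac1h\int_0^T|G_i-g_i|.\tag{15}$$
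Almost surely a fixed $t>0$ is not a ring, and then $g_i$ is continuous at $t$. Letting $N\to\infty$ and then $h\downarrow0$ gives $G_i(t)-g_i(t)\to0$ in probability.

Finally, suppose the second largest mass at $i$ exceeds $K$. Divided by $N$, it is then at most $M_i^N-G_i-\sum_{m\le K}\zeta^N_{m,i}$. This converges in probability to $\sum_{m>K}\zeta_{m,i}\le CK^{-1/2}$. Let $K\to\infty$. ∎

## 5. Proof of Theorem 3

In this section there are no rings. We use two consequences of (2). Lemma 6 and Gronwall's inequality give
$$\phi_i(t,x)\le\big(\phi_i(0,x)+Cx\log(e/x)\big)\exp\int_0^tp_i(u,x)\,du\qquad(x\le1).\tag{16}$$
The inequality $\partial_t\phi_j\ge q_{ij}xp_i-q_j\phi_j$ gives
$$\phi_j(t,x)\ge q_{ij}e^{-q_j(t-s)}\,x\int_s^tp_i(u,x)\,du\qquad(s\le t).\tag{17}$$

We also use truncated moments. Put $\sigma_i^K=\sum_{m\le K}m\zeta_{m,i}$ and $\rho_i^K=\sum_{m\le K}m^2\zeta_{m,i}$. Summing (1) and using $M_i\ge\sum_{m\le K}\zeta_{m,i}$ gives, as in [SW],
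$$\dot\sigma_i^K\le(\sigma_i^K)^2+(A\sigma^K)_i,\qquad \dot\rho_i^K\le3\sigma_i^K\rho_i^K+(A\rho^K)_i.\tag{18}$$

**Lemma 11.** If $x,h>0$ and $he^{-q_ih}\phi_i(t,x)\ge x$, then $g_i(t+h)\ge x/h$.

*Proof.* By (3), the characteristic from $(t,x)$ has speed at least $x/h$ during $[t,t+h]$, for as long as it is positive. So it reaches $0$ at some time $t'\le t+h$.

For each $y>0$, monotonicity in the space variable gives $\phi_i(u,y)\ge x/h$ for $u$ just below $t'$. Let $u\uparrow t'$ and then $y\downarrow0$. This gives $g_i(t')\ge x/h$, and $g_i$ is nondecreasing. ∎

### Part (a)

Let $t_i=\sup\{t:g_i(t)=0\}$. Summing the first inequality of (18) over the sites shows that $\sigma$ is bounded near time $0$. Letting $x\downarrow0$ in (16) then gives $t_i>0$.

While $g=0$, the quantity $\sum_{m,i}\zeta_{m,i}/m\in[0,1]$ has derivative $-\frac12\sum_iM_i^2\le-1/(2|S|)$. So some $t_i$ is finite.

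Suppose $q_{ij}>0$ and $s<t<t_j$. Since $g_j(t)=0$, Lemma 11 shows that $\phi_j(s,x)/x$ is bounded in $x$. By (17), $\int_0^sp_i(u,x)\,du$ is bounded in $x$. Letting $x\downarrow0$ in (16) gives $g_i(s)=0$. Hence $t_i\ge t_j$.

By irreducibility, all $t_i$ equal one value $t_*$. By continuity, $g(t_*)=0$. ∎

### Part (b)

We use the following facts from [SW, Theorems 2–4 and Section 6.3]. On $[0,t_{\rm gel})$ the two-site Smoluchowski system has a solution whose site masses satisfy $\dot M=AM$. Its second moments satisfy $\dot\sigma_i=\sigma_i^2+(A\sigma)_i$ and $\sigma_1<\sigma_0$. As $h\downarrow0$,
$$\sigma_0(t_{\rm gel}-h)\sim1/h,\qquad \sigma_1(t_{\rm gel}-h)\sim\kappa\log(1/h).\tag{19}$$

By uniqueness, this is our solution, with $g=0$. So $t_*\ge t_{\rm gel}$. If $t_*>t_{\rm gel}$, Lemma 11 would bound $\sigma_0$ near $t_{\rm gel}$, contradicting (19). Thus $t_*=t_{\rm gel}$.

*The inducing site.* From $\dot\sigma_0/\sigma_0\ge\sigma_0-\kappa$ we get
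$$\int_0^t\sigma_0\le\log\sigma_0(t)+C\qquad(t<t_*).\tag{20}$$
Sum the second inequality of (18) over both sites and use (20). This gives $\sum_mm^2\zeta_{m,0}\le C\sigma_0^3$, and hence $p_0(t,y)\ge\sigma_0-Cy\sigma_0^3$. By (19), there is $a>0$ such that, for all small $h$,
$$p_0(t,y)\ge\tfrac34\sigma_0(t)\qquad\text{for }t\in[t_*-2h,t_*-h],\quad 0<y\le3ah^2.\tag{21}$$
Apply Lemma 11 at time $t_*-h$, with $x=ah^2$ and duration $2h$. Its hypothesis holds for small $h$, because $2he^{-2\kappa h}\cdot\frac34\sigma_0(t_*-h)\to\frac32$. Therefore
$$g_0(t_*+h)\ge ah/2.\tag{22}$$

For the upper bound, use $g(t_*)=0$, (3) and Lemma 8. The characteristic at site $0$ from $(t_*,x)$ has speed at most $C_1\sqrt x$ for one unit of time. With $x=4C_1^2s^2$, it is still positive at time $t_*+s$. Its speed at that time is at least $g_0(t_*+s)$, so $g_0(t_*+s)\le2C_1^2s$.

*The induced site: upper bound.* Put $h=s^2$. In this paragraph and the next, $B$ is a constant to be chosen, $s$ is small depending on $B$, and $C$ does not depend on $B$. Define $x$ by
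$$\kappa\log\frac1x=\frac1s-B\log\frac1s.$$
Follow the characteristic at site $1$ from $(t_*-h,x)$. By (3), Lemma 6 and (19), its speed up to time $t_*+s$ is at most
$$x\sigma_1(t_*-h)+\kappa\int_0^{t_*+1}\psi_0(u,x)\,du\le x\Big(\frac1s-(B-C)\log\frac1s\Big).$$
Take $B=C+1$. The distance travelled is then at most $x(1+s)(1-s\log(1/s))<x$. So the characteristic is still positive at $t_*+s$, and $g_1(t_*+s)\le x/s$.

*The induced site: lower bound.* Keep $h=s^2$, and now define $x$ by
$$\kappa\log\frac1x=\frac1s+B\log\frac1s.$$
By (22), $\phi_0(t_*+h,x)\ge ah/2$. Since $\phi_0(0,x)\le x$, inequality (16) gives
$$\int_0^{t_*+h}p_0(u,x)\,du\ge\log\frac1x-C\log\frac1s.$$
By (19) and (20), the interval $[0,t_*-h]$ contributes at most $C\log(1/s)$ to this integral. Applying (17) on $[t_*-h,t_*+h]$ gives
$$\phi_1(t_*+h,x)\ge e^{-2\kappa h}x\Big(\frac1s+(B-C)\log\frac1s\Big).$$
Take $B=C+1$. For small $s$,
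$$(s-h)e^{-\kappa(s-h)}\phi_1(t_*+h,x)\ge x(1-s)e^{-2\kappa s}\Big(1+s\log\frac1s\Big)\ge x.$$
Lemma 11 gives $g_1(t_*+s)\ge x/(s-h)\ge x$. Taking logarithms in the two bounds completes the proof. ∎

## 6. Proof of Theorem 4

Take $T=t_*+1$, and put $t_\theta=t_*+\theta/\ell$. By (13), for each $\varepsilon>0$, whp
$$\int D\,d\nu\le N^{-1/2+\varepsilon}.\tag{23}$$
For each fixed $\Theta$, whp there is no ring in $[t_{-\Theta},t_\Theta]$. On that event, $L_0$ and $L_1$ are nondecreasing on this interval, and the limit process equals the solution in Theorem 3 up to $t_\Theta$. We always take $\Theta$ larger than the values of $\theta$ in use.

*Step 1: comparison with the gel.* Theorem 3 gives $g_1(t_\theta\pm\ell^{-2})=N^{-1/(\kappa\theta)+o(1)}$. Use (15) with $h=\ell^{-2}$, together with (23). For every $\varepsilon>0$, whp
$$N^{1-1/(\kappa\theta)-\varepsilon}-N^{1/2+\varepsilon}\le L_1(t_\theta)\le N^{1-1/(\kappa\theta)+\varepsilon}+N^{1/2+\varepsilon}.\tag{24}$$
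This proves the first assertion for $\kappa\theta>2$, and its upper bound for all $\theta$.

*Step 2: a large immigrant.* For the remaining lower bound, we show that a particle of mass nearly $\sqrt N$ arrives at site $1$ just before $t_*$. Fix $0<\varepsilon<1/6$, and put
$$h=N^{-1/4+\varepsilon},\qquad x=ah^2,\qquad K=N^{1/2-3\varepsilon},\qquad I=[t_*-2h,t_*-h].$$
On $I$, (19) gives $\phi_0(t,x)\le x\sigma_0\le Ch$. By Lemma 8, (19) and (21),
$$2\phi_0(t,2x)-\phi_0(t,x)-\phi_0(t,3x)=\sum_m\zeta_{m,0}e^{-mx}(1-e^{-mx})^2\ge x^2r_0(t,3x)\ge ch.$$
For large $N$ we have $\delta\le x\le1/3$, and the right side of (23) is $o(h^2)$. So whp
$$\int_If_0(t,x)\,dt\le Ch^2,\qquad \int_I\big[2f_0(t,2x)-f_0(t,x)-f_0(t,3x)\big]\,dt\ge ch^2.$$

Let $n_K(t)$ be the number of particles of mass at least $K$ at site $0$. The last integrand equals
$$\frac1N\sum_{\text{all}}me^{-mx}(1-e^{-mx})^2\le xKf_0(t,x)+\frac{n_K(t)}{Nx}.$$
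Since $xK\to0$, whp $\int_In_K\,dt\ge cNxh^2\ge cN^{4\varepsilon}$.

These particles jump to site $1$ at total rate $\kappa n_K$. The integral of this rate over $I$, stopped at the first such jump, has expectation at most $1$. By Markov's inequality, whp such a jump occurs in $I$. Monotonicity of $L_1$ then gives $L_1(t_\theta)\ge K$. Since $\varepsilon$ is arbitrary, the first assertion is proved.

*Step 3: hitting times.* At a ring $\tau_k<t_*$ we have $g(\tau_k)=0$. The measure $\nu$ has an atom there, so (23) gives $L_i(\tau_k)\le N^{1/2+\varepsilon}<N^\beta$ when $\varepsilon$ is small. Also $L_i$ is nondecreasing between rings. Hence whp, for all $t\le t_\Theta$, the level $N^\beta$ has been reached by time $t$ exactly when $L_i(t)\ge N^\beta$.

By (24), whp $L_1(t_\theta)<N^\beta$ if $\theta<1/(\kappa(1-\beta))$, and whp $L_1(t_\theta)>N^\beta$ if $\theta>1/(\kappa(1-\beta))$. This gives the limit for $T_1$.

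For every $\theta>0$, (15), (22) and (23) give whp
$$L_0(t_{-\theta})<N^\beta,\qquad L_0(t_\theta)\ge c\theta N/\ell>N^\beta.$$
This gives the limit for $T_0$. ∎
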